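# Elastic Collisions in the Shallow Water Wave Equation and the Range of Its Reduction to the Korteweg–de Vries Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which parameters $\alpha,\beta$ the shallow water wave equation admits an elastic collision of two solitary waves. Throughout an explicit range of amplitudes, in which we prove the waves to be linearly stable, such a collision exists if and only if $\alpha=2\beta$ or $\alpha=\beta$. The range contains all sufficiently long waves, and in the physical case $\beta=2\alpha$ it contains all right-moving solitary waves. The known reduction of the $N$-soliton dynamics to the Korteweg–de Vries hierarchy for $\alpha=2\beta$ therefore extends to no non-integrable case, even for a single pair of speeds in this range. For $\alpha=\beta$ we give the extension explicitly.

Keywords: Soliton Collisions, Monodromy, KdV Hierarchy

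## I. Introduction

The shallow water wave (SWW) equation,
$$u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0,\tag{1}$$
has $N$-soliton solutions when $\alpha=2\beta$, where the inverse scattering method applies,$^{1)}$ and when $\alpha=\beta$.$^{2)}$ No other case passes the Painlevé test.$^{3,4)}$ In particular the test fails for $\beta=2\alpha$, the case that comes from shallow water theory.$^{4)}$

Kraenkel, Manna, Montero and Pereira$^{5)}$ showed that for $\alpha=2\beta$ the $N$-soliton solution is that of the whole Korteweg–de Vries (KdV) hierarchy, taken along one line in the space of its times. They left $\alpha=\beta$ aside, and ascribed the failure of their reduction in the non-integrable cases to the inelasticity of collisions. This inelasticity was not proved. Neither the Painlevé test nor the formal theory of obstacles$^{6,7)}$ excludes an elastic collision at given finite amplitudes, and we know of no proof that does so for any pair of speeds.

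In this paper we supply such a proof. We assume $\alpha+\beta\ne0$ and rescale $u$ so that $\alpha+\beta=1$. With $U=u_x$, $\partial=\partial/\partial x$ and $\partial^{-1}=-\int_x^\infty$, the equation reads
$$\mathcal E(U):=(1-\partial^2)U_t+U_x-Q(U,U_t)=0,\qquad Q(f,g)=\alpha fg+\beta f_x\partial^{-1}g.\tag{2}$$
A solution is a function $U\in C^1(\mathbb R;H^1)$ with $w=\partial^{-1}U_t\in C(\mathbb R;L^\infty)$. The right-moving solitary waves are
$$V(z)=3k^2\,\mathrm{sech}^2\frac{kz}{2},\qquad z=x-ct,\qquad c=c(k)=\frac1{1-k^2},\qquad 0<k<1.\tag{3}$$
We write $V_j,c_j$ when $k=k_j$. An *elastic collision* is a solution such that, for some positions $x_j(t)$,
$$\|U(t)-V_1(\cdot-x_1)-V_2(\cdot-x_2)\|_{H^1}\to0,\qquad |x_1-x_2|\to\infty\qquad(t\to\pm\infty).\tag{4}$$
No rate of convergence is assumed.

**Theorem.** *Let $0<k_2<k_1<1$, and let both wave numbers satisfy*
$$(7\alpha-5\beta)k^2<3.\tag{5}$$
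*An elastic collision with these wave numbers exists if and only if $\alpha=2\beta$ or $\alpha=\beta$.*

Condition (5) always holds for small $k$. It holds for every $k\in(0,1)$ when $-1<\alpha/\beta\le2$, and so in the physical case.

The closest rigorous results concern other equations. Inelasticity for the BBM equation was proved in a perturbative regime in Ref. 8. Martel and Merle$^{9)}$ introduced the comparison of the tails of incoming and outgoing solutions for the quartic KdV equation. Liu and Yang$^{10)}$ extended it to all speeds by subtracting the slow soliton, separating the time rates and taking a spatial Laplace transform. We use these devices too.

Those two works force one interaction coefficient to vanish and then show that it does not. Here we force two coefficients to vanish, which requires an expansion to all orders. A monodromy argument, in the spirit of Ziglin,$^{11)}$ then makes the problem algebraic. We must also prove the stability of the waves and deal with the nonlocal term in (2).

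Section II treats the two integrable cases. Sections III and IV study the linearization at a solitary wave. Sections V and VI describe the incoming waves to all orders, and Section VII compares them with the outgoing ones. Section VIII discusses the result.

## II. The KdV Hierarchy in the Two Integrable Cases

In suitably normalized times $t_1,t_3,\dots$, the $N$-soliton tau function of the KdV hierarchy is
$$\tau=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in I\\ i<j}}A_{ij}\ \exp\sum_{i\in I}\Big(\delta_i+\sum_{n\ \rm odd}k_i^nt_n\Big),\qquad A_{ij}=\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2.\tag{6}$$
On the line $t_1=x-t$, $t_3=t_5=\dots=-t$, the phases sum to $\delta_i+k_i(x-c_it)$. The result of Ref. 5 is that $U=12\,\partial^2\log\tau$ then solves the equation with $\alpha=2\beta$.

For $\alpha=\beta$, the solution of Hirota and Satsuma$^{2)}$ has the same form, with $A_{ij}$ multiplied by $\exp\Gamma(k_i,k_j)$, where
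$$\Gamma(p,q)=\log\frac{3-p^2+pq-q^2}{3-p^2-pq-q^2}=\sum_{l,n\ \rm odd}\Gamma_{ln}p^lq^n.\tag{7}$$
The series converges absolutely for $|p|,|q|<1$. Consider
$$U=12\,\partial^2\log\Big[\exp\Big(\frac12\sum_{l,n}\Gamma_{ln}\frac{\partial^2}{\partial t_l\,\partial t_n}\Big)\tau\Big],\tag{8}$$
restricted to the same line. The operator multiplies the term $I$ of (6) by $\exp\frac12\sum_{i,j\in I}\Gamma(k_i,k_j)$. The off-diagonal part produces the required factors, and the diagonal part only shifts the $\delta_i$. Thus one operator, independent of $N$ and of the $k_i$, turns the solitons of the hierarchy into those of the case $\alpha=\beta$. Operators of this type were used by Givental$^{12)}$ to relate the KdV and $n$KdV hierarchies.

In both cases the interaction factors are positive, so $N=2$ gives a smooth elastic collision. It remains to prove the converse.

## III. Reflectionless Perturbations of the Solitary Wave

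Put $L=\partial^2+V-k^2$ and $M=1-k^2+\beta V$, so that $LV'=0$. A perturbation $e^{\lambda t}\phi(z)$ of $u$ satisfies the linearized equation
$$\mathcal D\phi:=(L\phi')'-\nu\,(L\phi'-M\phi'+M'\phi)=0,\qquad \nu=\lambda/c.\tag{9}$$
One solution, for every $\lambda$, is $\phi=M$. In the variable $X=e^{kz}$, Eq. (9) has three singular points, $0$, $\infty$ and $-1$, all regular. We call a solution *pure at $\pm\infty$ with exponent $\mu$* if it equals $e^{\mu z}$ times a convergent power series in $e^{\mp kz}$ with nonzero constant term.

The exponents at $z=\pm\infty$ are $0$ and the three roots of
$$\mu^3-\nu\mu^2-k^2\mu+\nu=0,\qquad\text{that is,}\qquad \lambda=c\mu-\omega(\mu),\quad \omega(\mu)=\frac{\mu}{1-\mu^2}.\tag{10}$$
Since $\omega(\mu)=\int_0^\infty e^{-s}\sinh(\mu s)\,ds$, we have
$$\mathrm{Re}\,\lambda\le b\,[c(b)-c]\qquad\text{if }\ \mathrm{Re}\,\mu=-b\in(-1,0),\tag{11}$$
with equality only for real $\mu$. This locates the roots in two cases.

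For $\mathrm{Re}\,\lambda>0$, no root lies in $-k\le\mathrm{Re}\,\mu\le0$. Letting $\lambda\to+\infty$ shows that exactly one root has negative real part.

For imaginary $\lambda\neq0$, there is exactly one imaginary root, and it is simple, because $\xi(k^2+\xi^2)/(1+\xi^2)$ has positive derivative. The other two roots are exchanged by $\mu\mapsto-\bar\mu$. They are not real, so (11) gives $|\mathrm{Re}\,\mu|>k$.

Near the pole, put $\zeta=z-i\pi/k$. Then $V=-12\zeta^{-2}+k^2+O(\zeta^2)$, and
$$\mathcal D\zeta^n=(n+2)\big[n(n-3)(n-5)\zeta^{n-4}-\nu(n^2-5n+12\beta)\zeta^{n-3}\big]+O(\zeta^{n-1}).\tag{12}$$
The local exponents are $-2,0,3,5$, so the local monodromy is unipotent. As $\mathcal D\zeta^{-2}=O(\zeta^{-3})$, no solution has a $\zeta^{-1}$ term, and logarithms occur only from order $\zeta^3$ on. The difference of two branches of a solution therefore vanishes at the pole.

Suppose now that $\phi$ is pure at $+\infty$ with exponent $\mu_+\notin k\mathbb Z$, and that $\phi-CM$ is pure at $-\infty$ with exponent $\mu_-$. Continue from $z$ to $z+2\pi i/k$, once to the right of the pole and once to its left. Both continuations preserve the plane spanned by $\phi$ and $M$, with determinants $e^{2\pi i\mu_\pm/k}$. They differ by the local monodromy, so these determinants have a common value $\rho\ne1$.

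The two continuations of $\phi$ are then $\rho\phi$ and $\rho\phi+(1-\rho)CM$. Since $M$ does not vanish at the pole, $C=0$. Hence $e^{-\mu_-z}\phi$ is single-valued in $X$, and
$$\phi=e^{\mu_-z}\frac{P(X)}{(1+X)^2}$$
with $P$ a polynomial of degree $2+(\mu_+-\mu_-)/k$.

Let in addition $\mu_+=\mu_-=\mu\in(0,k)$, and put
$$g=\frac k2\tanh\frac{kz}2=\frac1\zeta+\frac{k^2\zeta}{12}+O(\zeta^3),\qquad g'=\frac V{12}.$$
The function $e^{-\mu z}\phi$ is a quadratic polynomial in $g$. The absence of a $\zeta^{-1}$ term gives $\phi=e^{\mu\zeta}[A_1(g'+\mu g)+A_0]$. Expanding, we find
$$\phi=\frac{A_1V}{12}+h+\mu(h+2q)\zeta+\frac{\mu^2}{2}(h+3q)\zeta^2+O(\zeta^3),$$
where $h=A_0+A_1\mu^2/2$ and $q=A_1(k^2-\mu^2)/12$.

Let $\eta=\nu/\mu=(k^2-\mu^2)/(1-\mu^2)$. By (12) and the identity $\mathcal DV=\nu(1-k^2)V'$, the terms $\zeta^{-3}$ and $\zeta^{-2}$ of $\mathcal D\phi=0$ read
$$\begin{aligned}(1-\beta\eta)\,h+(3-\eta)\,q&=0,\\ [1-(3\beta-1)\eta]\,h+[3-2(3\beta-1)\eta]\,q&=0.\end{aligned}\tag{13}$$
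The determinant is $(2\beta-1)(3\beta-1)\eta^2=(\alpha-\beta)(\alpha-2\beta)\eta^2$. It must vanish, because $(h,q)\neq(0,0)$. We have proved:

**(S1)** *If $\phi$ is pure at $+\infty$ with exponent $\mu_+\notin k\mathbb Z$, and $\phi-CM$ is pure at $-\infty$ with exponent $\mu_-$, then $\mathrm{Re}(\mu_--\mu_+)\le2k$. If moreover $\mu_+=\mu_-\in(0,k)$, then $\alpha=\beta$ or $\alpha=2\beta$.*

## IV. Stability of the Solitary Wave

Following Pego and Weinstein,$^{13)}$ we work in the spaces $H_a$ with norm $\|f\|_a=\|e^{ax}f\|_{H^1}$, $a>0$, on which $\partial^{-1}$ is bounded. Let $B(f)=1-\partial^2-Q(f,\cdot)$. For $\psi=\phi'\in H_a$, Eq. (9) is the eigenvalue problem
$$c(L\psi)'+\lambda B(V)\psi=0,\qquad B(V)\psi=-L\psi+M\psi-M'\partial^{-1}\psi.$$
Since $LM'=0$, applying $L$ removes the nonlocal term and gives a symmetric operator:
$$K:=-LB(V)=L^2-\partial M\partial-M(V-k^2)+M''.\tag{14}$$
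The operator $K-L^2$ annihilates $V'$. Thus, for $\psi\in H^2$ with $\psi(0)=0$,
$$\langle K\psi,\psi\rangle=\int|L\psi|^2+\int MV'^2\,\big|(\psi/V')'\big|^2.\tag{15}$$
Condition (5), which reads $(7-12\beta)k^2<3$, implies $M>0$. This is clear for $\beta\ge0$, and for $\beta<0$ we have $M\ge1-(1-3\beta)k^2>1/4$. So (15) is positive unless $\psi$ is a multiple of $V'$.

The function $\psi_0=\partial V/\partial(k^2)$ satisfies $L\psi_0=V$ and $\psi_0(0)=3$. From $\int V^2=24k^3$ and $\int V^3=288k^5/5$ we get
$$\langle K\psi_0,\psi_0\rangle=\int\Big[V^2-(1-k^2)V\psi_0-\tfrac32\beta V^2\psi_0\Big]=6k\big[(7-12\beta)k^2-3\big]<0.\tag{16}$$
Consequently, if $\langle K\psi,\psi\rangle=\langle K\psi,\psi_0\rangle=0$, then $\psi$ is a multiple of $V'$. To see this, apply (15) to the combination $\psi+s\psi_0$ that vanishes at $0$.

An eigenfunction in $H_a$, $0<a<k$, satisfies
$$c\,L\partial L\,\psi=\lambda K\psi,\tag{17}$$
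where $L\partial L$ is skew and annihilates $\psi_0$. There are three cases.

If $\mathrm{Re}\,\lambda>0$, the location of the roots shows that $\psi$ decays exponentially at both ends. Then (17) gives $\langle K\psi,\psi\rangle=\langle K\psi,\psi_0\rangle=0$, so $\psi$ is a multiple of $V'$. This is impossible, since $B(V)V'=(1-k^2)V'\ne0$.

If $\lambda\ne0$ is imaginary, the operator $cL\partial L-\lambda K$ is formally skew-Hermitian, so the Lagrange concomitant of $\psi$ with itself is constant. It vanishes at $+\infty$. At $-\infty$ we have $\psi=C_0e^{i\xi z}+o(1)$, and the concomitant tends to $|C_0|^2$ times the derivative of the limiting symbol at the simple root $i\xi$. Hence $C_0=0$. Now (S1) applies with $\mathrm{Re}(\mu_--\mu_+)>2k$, a contradiction.

If $\lambda=0$, the kernel is spanned by $V'$, and the next vector of the Jordan chain is a multiple of $\psi_0$. The chain stops there, since pairing $c(L\psi)'=-B(V)\psi_0$ with $V$ contradicts (16).

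We also need $B(V)$ to be invertible from $H^2$ to $L^2$ with any weight $e^{bz}$, $0<b<1$. It is a compact perturbation of $1-\partial^2$. The exponents of $B(V)\phi'=0$ are $0,\pm1$, so an element of its kernel decays at both ends. Such an element is annihilated by $K$, hence is a multiple of $V'$, and hence is zero.

In the frame of the wave, the linearized generator is therefore a compact perturbation of $c\partial-\omega(\partial)$. By (11), the latter has growth bound $b[c(b)-c]$ on $H_b$. A compact perturbation does not change the essential growth bound, and any faster growth is carried by finitely many eigenvalues of finite multiplicity.$^{14)}$

Fix $a_0<k$ such that $b[c-c(b)]$ increases on $(0,a_0]$. On $H_{a_0}$ the nonzero eigenvalues stay a positive distance to the left of the imaginary axis. By (11), an eigenfunction in $H_a$, $a<a_0$, with $\mathrm{Re}\,\lambda>a[c(a)-c]$ lies in $H_{a_0}$. For small $a$ this leaves only $\lambda=0$. Similarly, an eigenfunction in $H_b$ with $\mathrm{Re}\,\lambda>\max\{0,b[c(b)-c]\}$ would lie in $H_a$ for small $a$, which has been excluded.

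Let $\mathcal N$ be the span of $V'$ and $\psi_0$, centred on the wave. Returning to the laboratory frame, we obtain:

**(S2)** *Assume (5). For small $a$, the only spectrum in $\mathrm{Re}\,\lambda\ge0$ is the eigenvalue $0$. For $\sigma>c(a)$, the linearized propagator on $H_a$ over a time $T\ge0$ is*
$$\mathcal U(T)=\big[\text{an operator of norm }O((1+T)e^{acT})\text{ with range in }\mathcal N\big]+O(e^{a\sigma T}).\tag{18}$$
*On every $H_b$, $0<b<1$, and for every $\epsilon>0$,*
$$\|\mathcal U(T)\|=O\big(e^{(b\max\{c,\,c(b)\}+\epsilon)T}\big).\tag{19}$$

## V. The Incoming Waves

From now on $U$ is an elastic collision, and $d=c_1-c_2$. We first show that the convergence in (4) is exponential in the weighted norms.

Let $J=(1-\partial^2)^{-1}$. Let $Y$ be the space of functions vanishing at $+\infty$, with norm $\|v\|_\infty+\|v_x\|_{L^2}$. Integrating (2) gives
$$w=-JU+\mathcal T(U)w,\qquad \mathcal T(f)v=J\Big[\beta fv-(\alpha-\beta)\int_x^\infty fv_x\Big],\tag{20}$$
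and $\|\mathcal T(f)\|\le C\|f\|_{H^1}$ on $Y$. The operator $\mathcal T(V)$ is compact: it sends bounded sequences that converge locally uniformly to sequences that converge in norm. A bounded solution of $v=\mathcal T(V)v$ decays exponentially at $+\infty$ and has $B(V)v_x=0$, so it vanishes. Thus $1-\mathcal T(V)$ is invertible on $Y$.

With the waves centred at $x_j(t)$, we claim that
$$v:=w+c_1V_1+c_2V_2\to0\quad\text{in }Y\qquad(t\to\pm\infty).\tag{21}$$
Indeed, $v=\mathcal T(V_1)v+\mathcal T(V_2)v+o(1+\|v\|)$. If (21) fails along a sequence, normalize $v$ and take a local limit around the wave on the right. The limit solves $v=\mathcal T(V)v$ and vanishes, so the contribution of that wave tends to zero in norm. The same argument then applies to the other wave, contradicting the normalization.

By (2), $U_t$ is now bounded in $H^2$, so $U_t+c_1V_1'+c_2V_2'\to0$ in $H^1$. Fixing the positions by $\langle U-V_1-V_2,V_j'\rangle=0$ makes them $C^1$, with $\dot x_j\to c_j$. Hence $D=x_2-x_1\sim d|t|$ as $t\to-\infty$. The rest of this section and the next use only large negative times.

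Next we bound the weighted norm, by a monotonicity argument of the kind introduced in Ref. 15. Multiplying (2) by $2U$ gives $e_t+j_x=0$, where
$$e=U^2+U_x^2-\tfrac13(2\alpha-\beta)U^3,\qquad j=-U^2+2UJU-2U\,\partial JQ(U,U_t)-\beta U^2w.$$
Let $W(x)=(1+e^{-2ax})^{-1}$ and $2\delta=c_2-1$. For $t\le t_0$ and $r>0$ put $y(t)=x_2(t)+r+\delta(t_0-t)$. Then
$$\frac{d}{dt}\int W(x-y)\,e=\int W'(x-y)\,(j-\dot y\,e),\qquad \dot y=1+\delta+o(1).$$
On $L^2(W'dx)$ the operators $J$ and $\partial J$ have norm at most $1/(1-a)$. If $(1+a)/(1-a)<1+\delta/2$, the quadratic terms on the right are therefore at most $-\frac\delta4\int W'(U^2+U_x^2)$.

This absorbs the higher terms far to the right of $x_2$, where $U$, $U_t$ and $w$ are uniformly small. Elsewhere those terms contribute $O(e^{-2a(y-x_2)})$. By (4), $\int W(x-y)e\to0$ as $t\to-\infty$, so its value at $t_0$ is at most $Ce^{-2ar}$. Multiplying by $e^{2ar}$, letting $r\to\infty$ and using (2), we obtain for all small $a$
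$$\|U(t)\|_a+\|U_t(t)\|_a\le Ce^{ax_2(t)}.\tag{22}$$

For any $Z$, the difference $R=U-Z$ satisfies
$$B(U)R_t+R_x-Q(R,Z_t)=-\mathcal E(Z).\tag{23}$$
Let $Z$ be a sum of two freely moving solitary waves whose parameters differ from $(k_j,x_j)$ by $o(1)$. After multiplication by $J$, each wave enters (23) through compact operators on $H_a$.

A product of such operators belonging to different waves, possibly separated by a translation-invariant operator, tends to zero in norm as $D\to\infty$. This is because normalized translations tend weakly to zero. We apply this fact first to the inverse of $JB(U)$, and then to each term of the Dyson series. The propagator of (23) over $[t,t+T]$, with $T$ fixed, is therefore
$$\mathcal U_1+\mathcal U_2-\mathcal U_0+o(1)\qquad(t\to-\infty).\tag{24}$$
Here $\mathcal U_j$ belongs to the wave $j$ alone, and $\mathcal U_0$ is the free propagator, of norm $e^{ac(a)T}$. The same formula holds with $B(Z)$ in place of $B(U)$.

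We now adjust the parameters. For each wave, fix two compactly supported test functions dual to a basis of $\mathcal N_j$. Centred at $x_j$, they define a projection $\Pi_j$ onto $\mathcal N_j$. At the times $t_n=-nT$, the implicit function theorem gives a sum of two waves $Z_n$ such that $R_n=U(t_n)-Z_n$ is annihilated by $\Pi_1$ and $\Pi_2$.

Let these waves move freely until $t_{n-1}$, and call the resulting difference $R^+$. For $a<k_2/8$, the source $\mathcal E(Z)$ has weighted norm $O(e^{ax_1-k_2D/2})$. Refitting at $t_{n-1}$ changes the parameters of wave $j$ by $\Delta_j=o(1)$. Linearizing in the $\Delta_j$ gives
$$\sum_je^{ax_j}|\Delta_j|\le C\|R^+\|_a,\qquad R_{n-1}=(1-\Pi_1-\Pi_2)R^++o(\|R^+\|_a).$$
Take $c(a)<\sigma<c_2$ and put $\epsilon_n=e^{-ax_2(t_n)}\|R_n\|_a$. By (18) and (24),
$$\epsilon_{n-1}\le\big[Ce^{-a(c_2-\sigma)T}+o(1)\big]\epsilon_n+C_Te^{-(a+k_2/2)D(t_n)},$$
with $C$ independent of $T$. Choose $T$ so that the bracket is eventually below $1/2$. The $\epsilon_n$ are bounded by (22), so iteration from $n=\infty$ gives
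$$\|R_n\|_a=O(e^{ax_1-k_2D/2}),\qquad \Delta_j=O(e^{-k_2D/2}).$$

The wave numbers therefore converge exponentially to $k_j$, and the positions minus $c_jt$ converge exponentially to constants. We remove the constants by translating $x$ and $t$. Put
$$z_j=x-c_jt,\qquad S_j=V_j(z_j),\qquad S=S_1+S_2,\qquad\gamma=k_2d/4.$$
Then $R=U-S$ satisfies, for all small $a$,
$$\|e^{az_1}R\|_{H^1}+\|e^{az_1}R_t\|_{H^1}=O(e^{\gamma t})\qquad(t\to-\infty).\tag{25}$$

## VI. The Expansion to All Orders

We say that $F$ has *order* $p$, and write $F=\mathcal O(p)$, if for every $\epsilon>0$ it satisfies (25) with $p-\epsilon$ in place of $\gamma$, for all sufficiently small $a$. For source terms we require only the bound on $\|e^{az_1}F\|_{L^2}$. Orders add in $Q(F,G_t)$.

The linearization of $\mathcal E$ at $S$ is $\mathcal L=\mathcal L_0+P_1+P_2$, where
$$\mathcal L_0=(1-\partial^2)\partial_t+\partial,\qquad P_jF=-Q(S_j,F_t)-Q(F,\partial_tS_j).$$
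With the weight $e^{az_1}$, its propagator over a time $T$ has norm at most $C(1+T)+o(1)$, by (18) and (24). It thus grows more slowly than any exponential, and Duhamel's formula from $-\infty$ gives:

**(S3)** *If $F$ has positive order and $\mathcal LF=\mathcal O(p)$ with $p>0$, then $F=\mathcal O(p)$.*

We next construct approximate solutions. A *profile* is a smooth function with differentiable asymptotic expansions at $\pm\infty$ in monomials $z^ne^{\mu z}$, where $\mathrm{Re}\,\mu<0$ at $+\infty$ and $\mathrm{Re}\,\mu\ge0$ at $-\infty$. Only finitely many monomials may exceed any given exponential size. Profiles are closed under products, $\partial$ and $\partial^{-1}$. A *$j$-term* is a function $t^ne^{\lambda t}f(z_j)$ with $f$ a profile. It has order $\mathrm{Re}\,\lambda$.

For any $\Lambda$, a product of profiles $f(z_1)g(z_2)$ is a finite sum of terms plus $\mathcal O(\Lambda)$. To see this, let $\chi$ be a smooth step, equal to $0$ for $z\le0$ and to $1$ for $z\ge1$. Write
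$$f=\chi(z)f_\Lambda+\tilde f,\qquad g=\chi(-z)g_\Lambda+\tilde g,$$
where $f_\Lambda$ and $g_\Lambda$ collect the monomials with $|\mathrm{Re}\,\mu|<\Lambda/d$ at $+\infty$ and $-\infty$ respectively. Since $z_2=z_1+dt$, we have $\tilde f\tilde g=\mathcal O(\Lambda)$. In the two cross products the cutoff can be dropped with error $\mathcal O(\Lambda)$, which leaves 1-terms $\tilde fg_\Lambda$ and 2-terms $f_\Lambda\tilde g$.

The remaining products are polynomials times $e^{\mu z_1+\mu'z_2}$ times
$$\chi(z_1)\chi(-z_2)=\chi(z_1)-[1-\chi(-z_2)]=\chi(-z_2)-[1-\chi(z_1)].$$
The first form splits them into terms when $\mathrm{Re}(\mu+\mu')<0$, and the second does so otherwise. Throughout, the 1-terms have time exponents $\mu'd$, with $\mu'$ an exponent of $g$ at $-\infty$. The 2-terms have time exponents $-\mu d$, with $\mu$ an exponent of $f$ at $+\infty$.

If $\mathrm{Re}\,\lambda>0$, the equation $(\mathcal L_0+P_j)v=t^ne^{\lambda t}f(z_j)$ is solved by $j$-terms with the same $\lambda$. Indeed, the coefficients of the powers of $t$ are given by the resolvent in (S2). They do not depend on the small weight $a$, since (10) has no root with $-k_j\le\mathrm{Re}\,\mu\le0$. Their antiderivatives solve inhomogeneous versions of (9), whose singular points are regular, so they are profiles. Their decay rate at $+\infty$ is at least the smaller of $k_j$ and the rate of $f$.

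Let $F$ be a sum of terms of order at least $\gamma$. Suppose that, modulo $\mathcal O(\Lambda)$, the residual $\mathcal E(S+F)$ is a sum of terms of order at least $p\ge\gamma$. We remove those of order below $p+\gamma$ in three steps.

1. Cancel the 1-terms by inverting $\mathcal L_0+P_1$. Below order $p+\gamma$, the operator $P_2$ then creates only 2-terms.
2. Cancel all the 2-terms by inverting $\mathcal L_0+P_2$. Below order $p+\gamma$, the operator $P_1$ then creates only 1-terms, whose profiles decay at $+\infty$ at a rate above $k_1-k_2/4$.
3. Cancel these 1-terms. Because of their decay, $P_2$ now creates nothing below order $p+\gamma$.

The new quadratic terms also have order at least $p+\gamma$. Starting from $F=0$, finitely many cycles give $F_\Lambda$ with $\mathcal E(S+F_\Lambda)=\mathcal O(\Lambda)$.

The error $E=R-F_\Lambda$ satisfies
$$\mathcal LE=-\mathcal E(S+F_\Lambda)+Q(R,E_t)+Q(E,\partial_tF_\Lambda).$$
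By (25) and (S3), its order improves from $p$ to $\min\{p+\gamma,\Lambda\}$. Hence, for every $\Lambda$,
$$U=S+F_\Lambda+\mathcal O(\Lambda).\tag{26}$$

We say that a function of $t$ with values in a Banach space has a *complete expansion* if, for every $\Lambda$, it is a finite sum $\sum t^ne^{\lambda t}f_{\lambda,n}$ plus $O(e^{-\Lambda|t|})$. The part with a given $\lambda$ is the *block* of exponent $\lambda$.

Expanding the 2-terms in (26), we see that $U$, $U_t$ and $w$ have complete expansions in the frame $z=z_1$, on each half-line $z\le r$, in $H^1$ with weight $e^z$. Expanding the 1-terms gives complete expansions in the frame $z=z_2$, on each half-line $z\ge-r$, without weight.

These two expansions *match*. Expanding the coefficients of the first at $z\to+\infty$, or those of the second at $z\to-\infty$, gives the same double series. Both operations amount to expanding every term of $S+F_\Lambda$ in the region between the waves.

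Finally, the initial residual $\mathcal E(S)=P_1S_2$ consists of 1-terms with exponents $nk_2d$ and 2-terms with exponents $nk_1d$, $n\ge1$, without powers of $t$. The expansion in the first frame therefore begins with
$$U=V_1(z)+e^{\lambda_0t}\phi'(z)+\cdots,\qquad\lambda_0=k_2d,\tag{27}$$
and all further exponents have larger real part. Here $\phi$ solves (9) with $k=k_1$ and $\lambda=\lambda_0$. It is determined by $\phi-12k_2e^{k_2z}\in H_a$, so it depends only on $k_1$, $k_2$ and $\beta$. It describes the scattering of the tail of the slow wave by the fast one.

## VII. The Two-Soliton Solution

We now show that an elastic collision forces this scattering to be reflectionless.

For $k=k_1$ and $\lambda=\lambda_0$, one root of (10) is $k_2$. By the concavity of $c_1\mu-\omega(\mu)$ on $[0,k_1]$, a second root $\mu_*$ lies in $(0,k_1)$, and it may equal $k_2$. The third root is $-m$, with $k_1<m<1$. The sum of the roots is positive, so $\mu_*>m-k_2$, and
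$$k_1^2=mk_2+\mu_*(m-k_2)>mk_2+(m-k_2)^2\ge\tfrac14(m+k_2)^2.$$
Thus
$$m<k_1+k_2,\qquad k_1<k_2+m<2k_1.\tag{28}$$
We shall remove from $\phi$ the mode $\mu_*$ at $-\infty$ and the mode $-m$ at $+\infty$.

*Decay of the tail.* The function $\Phi=U-S_2$ satisfies
$$(\mathcal L_0+P_2)\Phi=Q(\Phi,\Phi_t).\tag{29}$$
We claim that, for every $0<b<k_1$,
$$\|\Phi\|_b+\|\Phi_t\|_b=\begin{cases}O(e^{bc_1t}),&t\le0,\\ O(e^{Ct}),&t\ge0.\end{cases}\tag{30}$$
For $t\to-\infty$ and small $b$ this follows from (25). If it holds for $b/2$, the source in (29) is $O(e^{bc_1t})$ with weight $e^{bx}$. The growth rate (19) for the slow wave is below $bc_1$ when $b<k_1$, so Duhamel's integral from $-\infty$ converges in $H_b$. Repeated doubling covers all $b<k_1$.

For later times, (20) gives
$$\Phi_t=\partial\,[1-\mathcal T(S_2)]^{-1}[\mathcal T(\Phi)w-J\Phi].$$
With $w$ regarded as given, this is a linear equation for $\Phi$. Its operator is uniformly bounded on $H^1$ and, by the invertibility of $B(S_2)$, on $H^1\cap H_b$. Uniqueness in $H^1$ and Gronwall's inequality complete the proof of (30).

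*Decay of the coefficients.* Let $f(z,t)$, $z\ge0$, have a complete expansion with a weight $e^{az}$, $a$ real, and let it be $O(e^{C|t|})$ with a weight $e^{bz}$, $b>a$. A given coefficient $f_{\lambda,n}$ is a linear combination of the values of the truncated expansion at finitely many times $t+s_i$, with fixed $s_i$. The factors in this combination are $O(e^{C'|t|})$, with $C'$ independent of $\Lambda$. So the norm of $f_{\lambda,n}$ on $[l,l+1]$ is at most
$$C_\Lambda e^{C'|t|}\big(e^{C|t|-bl}+e^{-\Lambda|t|-al}\big).$$
Choose $|t|=(b-a)l/(\Lambda+C)$ and take $\Lambda$ large. This gives decay at any rate below $b$. Interpolating the remainder between the two weights, we conclude:

**(S4)** *Under these assumptions the coefficients have finite norm, and the complete expansion holds, with every weight $e^{b'z}$, $b'<b$.*

*The mode $\mu_*$.* To describe the outgoing waves we reflect the solution. Since $w$ need not vanish at $-\infty$, we combine the reflection with the time reparametrization symmetry of Ref. 3. By (20) and (21), $w_-(t)=w(-\infty,t)$ exists and tends to zero. For large positive $t$ put
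$$\frac{ds}{dt}=-(1-\beta w_-),\qquad \tilde U(x,s)=U(-x,t),\qquad \tilde w(x,s)=\frac{w(-x,t)-w_-}{1-\beta w_-}.$$
Substitution shows that $\tilde U$ solves (2), with $\tilde w=\partial^{-1}\tilde U_s$, and that $dt/ds=-1+\beta\tilde w(-\infty,s)$. As $s\to-\infty$, $\tilde U$ consists of the same two waves. Sections V and VI apply to it, up to translations, and give the same function $\phi$.

We work to the left of its fast wave, on $z\le0$. By (30) and the mirror image of (S4), the expansion of $\tilde U_s$ holds with a weight $e^{b|z|}$, $b>0$, and hence in $L^1$. Therefore
$$\tilde w(-\infty,s)=\tilde w|_{z=0}-\int_{-\infty}^0\tilde U_s\,dz$$
has a complete expansion. It tends to zero, so $t+s$ is a constant plus a complete expansion with decaying terms.

It follows that $S_2(-x,t)$ has a complete expansion on $z\le0$, beginning with a multiple of $e^{\lambda_0s}e^{k_2z}$. Apply (S4) and (30) to $\Phi(-x,t)=\tilde U-S_2(-x,t)$. Its block of exponent $\lambda_0$ gives
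$$\phi'(z)=\text{const}\cdot e^{k_2z}+O(e^{bz})\qquad(z\to-\infty)$$
for every $b<k_1$. This excludes $e^{\mu_*z}$, or $ze^{k_2z}$ when $\mu_*=k_2$. As $\phi$ is not a multiple of $M$, we have:

**(S5)** *For some constant $C$, the solution $\phi-CM$ is pure at $-\infty$ with exponent $k_2$.*

We can also invert the relation between $s$ and $t$ by iteration, and apply Taylor's formula to the smooth profiles. This shows that $\Phi$ and $\Phi_t$ have complete expansions as $t\to+\infty$ in the frame $z=x-c_1t$, on $z\ge0$. All their exponents satisfy $\mathrm{Re}\,\lambda\le0$.

*The mode $-m$.* We consider two situations together, with $z=x-ct$. In the first, $c=c_1$ and $t\to+\infty$. In the second, $c=c_2$ and $t\to-\infty$.

In both, (S4) gives complete expansions of $\Phi$ and $\Phi_t$ on $z\ge0$ with every weight $b<k_1$. Hence $\mathcal L_0\Phi=Q(\Phi,\Phi_t)-P_2\Phi$ has a complete expansion in $L^2$ with every weight $b<k_1+k_2$. For $|\mathrm{Re}\,\kappa|<k_1$ define
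$$\hat\Phi(\kappa,t)=\int\chi(z)e^{\kappa z}\Phi\,dz.$$
Integration by parts gives
$$\partial_t\hat\Phi=\ell(\kappa)\hat\Phi+H(\kappa,t),\qquad \ell(\kappa)=\omega(\kappa)-c\kappa.\tag{31}$$
Here $(1-\kappa^2)H$ is the transform of $\mathcal L_0\Phi$ plus integrals over the support of $\chi'$. By (28), $H$ is holomorphic in a small neighbourhood $\Omega$ of the segment $[k_1/2,m]$, and it has a complete expansion uniformly there.

By uniqueness of expansions, each block satisfies (31) separately. The block of $\hat\Phi$ with exponent $\lambda$ thus continues meromorphically to $\Omega$, with poles only where $\ell(\kappa)=\lambda$. For $\Lambda>\sup_\Omega|\ell|$, the remainder after truncation is
$$\int_{\pm\infty}^te^{\ell(\kappa)(t-t')}(H-H_\Lambda)(\kappa,t')\,dt',$$
where $H_\Lambda$ is the truncation of $H$. This is holomorphic in $\Omega$. So $\hat\Phi$ continues meromorphically, and it is singular at $\kappa=m$ exactly when its block of exponent $\ell(m)$ is.

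Whether $\hat\Phi$ is singular at $m$ does not depend on $t$, by (31). Nor does it depend on $c$, since a change of frame introduces only a nonvanishing factor and an entire function. In the first situation $\ell(m)=\lambda_0>0$, and there is no such block. In the second situation, therefore, the block of exponent $\ell(m)=(k_2+m)d$ is regular at $m$.

In that situation, (30) shows that every exponent of $\Phi$ has real part at least $k_1d$. Those of $Q(\Phi,\Phi_t)$ have real part at least $2k_1d$, which exceeds $(k_2+m)d$ by (28). The block of $\Phi$ with exponent $(k_2+m)d$ thus solves the homogeneous form of (29).

The coefficient of its highest power of $t$ is then the derivative of a solution of (9), with $k=k_2$, that decays at $+\infty$. The only root with negative real part is $-m$. So this coefficient, if nonzero, behaves like $e^{-mz}$, and its transform has a pole at $m$. The block must vanish.

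Now $e^{(k_2+m)dt-mz_2}=e^{\lambda_0t-mz_1}$. By the matching property of Section VI, the expansion of $\phi'$ at $+\infty$ contains no term $e^{-mz}$.

By (28), none of the numbers $k_2-nk_1$, $n\ge1$, is an exponent of (9). Hence there is a solution that is pure at $+\infty$ with leading term $12k_2e^{k_2z}$, and it contains no term $e^{-mz}$. Its difference from $\phi$ tends to zero at $+\infty$, so it is a multiple of the solution with exponent $-m$. That multiple has just been shown to be zero:

**(S6)** *The solution $\phi$ is pure at $+\infty$ with exponent $k_2$.*

Statements (S5) and (S6) are the hypotheses of (S1), with $\mu_\pm=k_2\in(0,k_1)$. Hence $\alpha=\beta$ or $\alpha=2\beta$, and the Theorem is proved.

## VIII. Final Remarks

The reach of the reduction of Ref. 5 is now determined for all waves satisfying (5). A single solitary wave comes from the KdV hierarchy whenever $\alpha+\beta\ne0$. The $N$-soliton solutions come from it directly when $\alpha=2\beta$, and through the operator (8) when $\alpha=\beta$. In every other case no transformation of the hierarchy can produce an elastic two-soliton solution, because none exists. There are no exceptional speeds, since they enter the determinant of (13) only through the nonzero factor $\eta^2=(1-c_2/c_1)^2$.

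The Theorem does not estimate the radiation produced by a collision. It does not treat left-moving waves, or isolated elastic collisions of three or more waves. When $\alpha/\beta$ lies outside $(-1,2]$, it also leaves open the large amplitudes that violate (5), for which the inequality (16) fails.

## References

1) M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Stud. Appl. Math. **53**, 249 (1974).
2) R. Hirota and J. Satsuma, J. Phys. Soc. Jpn. **40**, 611 (1976).
3) P. A. Clarkson and E. L. Mansfield, Nonlinearity **7**, 975 (1994).
4) A. Espinosa and J. Fujioka, J. Phys. Soc. Jpn. **63**, 1289 (1994).
5) R. A. Kraenkel, M. A. Manna, J. C. Montero and J. G. Pereira, *The Role of the Korteweg–de Vries Hierarchy in the N-Soliton Dynamics of the Shallow Water Wave Equation*, arXiv:patt-sol/9509001.
6) Y. Kodama and A. V. Mikhailov, *Obstacles to Asymptotic Integrability*, in *Algebraic Aspects of Integrable Systems* (Birkhäuser, 1996).
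7) Y. Hiraoka and Y. Kodama, *Normal Form and Solitons*, arXiv:nlin/0206021.
8) Y. Martel, F. Merle and T. Mizumachi, Arch. Ration. Mech. Anal. **196**, 517 (2010).
9) Y. Martel and F. Merle, Int. Math. Res. Not. **2015**, 688 (2015).
10) B. Liu and B. Yang, *Nonexistence of Pure 2-Solitons for the Quartic Generalized Korteweg–de Vries Equation*, arXiv:2612.50125.
11) S. L. Ziglin, Funct. Anal. Appl. **16**, 181 (1982).
12) A. Givental, Mosc. Math. J. **3**, 475 (2003).
13) R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).
14) K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, New York, 2000), Sections IV.2 and V.3.
15) Y. Martel and F. Merle, J. Math. Pures Appl. **79**, 339 (2000).
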